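\documentclass[pre,amsmath,amsfonts,amssymb,onecolumn]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}

\begin{document}

\title{Ergodicity of Rays and Polarized Modes in a Square VCSEL with Misaligned Anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the transverse modes of a wide square VCSEL whose anisotropy axes are turned against the walls. Numerical work has found traces of wave chaos in this geometry. We prove that misalignment can make the perfect square ergodic. When a single convex branch of the dispersion relation propagates, reflections act on the wave vector by a nonlinear circle map. The rays are ergodic if its rotation number is Diophantine, and are not if it is rational. In the first case almost all modes of the passive cavity spread uniformly in phase space, and almost all growth rates of the active cavity approach the mean gain. For a birefringent cavity with Bragg mirrors, the ergodic angles have positive measure arbitrarily close to perfect alignment and nearly full measure near the band edge.
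\end{abstract}

\maketitle

\section{Introduction}

Broad-area vertical cavity surface emitting lasers (VCSELs) are a convenient laboratory for wave billiards. Square devices emit patterns concentrated along ray orbits \cite{huang}, and deformed circular ones have spectra typical of wave chaos \cite{gensty}. A VCSEL differs from an ordinary billiard in that birefringence and the Bragg mirrors tie the polarization to the transverse wave vector \cite{babushkin08}. Its modes therefore obey an anisotropic matrix equation instead of the Helmholtz equation.

Babushkin, Loiko and Ackemann \cite{source} proposed that this alone can produce wave chaos in an undeformed square. They computed about a hundred modes of a fourth-order matrix operator. When the anisotropy was turned against the walls, they found irregular patterns and level repulsion. Later computations supported the proposal \cite{babushkin09}. A similar effect was found in rotated bilayer graphene cavities, where simulated rays look ``quasi-ergodic'' \cite{lin}. In all these works the evidence is numerical.

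Rigorous results for flat walls concern the Euclidean reflection law. Ergodicity was long known for a topologically generic set of polygons \cite{kms}. Forni and Moll developed an angular Fourier analysis of flat surfaces \cite{fm}. Building on it, a recent preprint of OpenAI proves ergodicity and quantum ergodicity for every triangle with an irrational angle \cite{openai}. That proof uses two Euclidean facts: reflections act rigidly on directions, and the transport operator couples only neighboring angular harmonics. An anisotropic cavity is a Minkowski billiard \cite{gt}. Unless its isofrequency curve is an ellipse, no linear change of coordinates makes it Euclidean. To our knowledge, no polygonal billiard of this kind has been proved ergodic.

We prove here that the misaligned square is ergodic, for both rays and waves, under an arithmetic condition that holds for a set of angles of positive measure. The isofrequency curve may be any smooth curve of positive curvature. The main new step is an energy inequality in which a positive definite kernel replaces the angular Fourier recursion. The wave result covers matrix operators of fourth order, including those with gain. We assume throughout that only one dispersion branch propagates at the frequency considered.

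The article is organized as follows. Section~\ref{sec:model} defines the operator and its rays. Section~\ref{sec:rays} treats the rays and their dependence on the misalignment angle, and Sec.~\ref{sec:waves} treats the modes and growth rates. Three lemmas are proved in the appendices.

\section{\label{sec:model}The eigenvalue problem and its ray limit}

We scale the aperture to $Q=(0,1)^2$, with points $\rr=(x,y)$. The small parameter $h$ is the ratio of a typical transverse wavelength to the side, and $D=-ih\nabla$. With time measured in transits of the aperture, we write the linearized field equation as $\partial_t\mathbf E=\hat O\mathbf E$, where
\begin{equation}
\hat O=-\frac ih\hat H+\hat G .
\end{equation}
The dispersive part $\hat H$ is the self-adjoint operator of the form
\begin{equation}
q(u,w)=\sum_{|\beta|,|\beta'|\le m}\langle D^\beta u,a_{\beta\beta'}D^{\beta'}w\rangle ,
\qquad m=1\text{ or }2,
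\end{equation}
with constant $2\times2$ matrices $a_{\beta\beta'}=a_{\beta'\beta}^\dagger$. The form domain $V$ is $H^m_0(Q)$, or alternatively $H^2(Q)\cap H^1_0(Q)$ if $m=2$. Thus the field vanishes on the walls, and two choices of the second boundary condition are allowed. We assume that $q(u,u)\ge c\|u\|_m^2-C\|u\|^2$ uniformly in $h$, where $\|u\|_m^2=\sum_{|\beta|\le m}\|D^\beta u\|^2$. The symbol of $\hat H$ is $H(\kk)=\sum a_{\beta\beta'}\kk^{\beta+\beta'}$.

The term $\hat G=1_Q\Op(g)1_Q$ describes gain, loss and weak inhomogeneities. Here $\Op$ is the Weyl quantization on $\mathbb R^2$, fields are extended by zero, and $g(\rr,\kk)$ is any matrix function in $C_b^\infty$, that is, bounded with all derivatives. This scaling keeps the gain per transit bounded as the aperture grows. The eigenvalues $\lambda_j$ of $\hat O$ are counted with algebraic multiplicity. The growth rates are $\real\lambda_j$ and the frequencies are $\Omega_j=-h\imag\lambda_j$.

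We fix a frequency $\Omega$ and make the following single-branch assumption.

\medskip\noindent
(S) For every $\Omega'$ in an open interval $I\ni\Omega$, the equation $\det[H(\kk)-\Omega']=0$ defines one closed curve $\omega(\kk)=\Omega'$ of positive curvature. Here $\omega$ is a smooth eigenvalue of $H$ with constant multiplicity $p$, and $\nabla\omega\ne0$.
\medskip

Let $P(\kk)$ be the corresponding polarization projector. For $p=1$ the other branch is evanescent. For $p=2$ both polarizations share one dispersion law and are coupled only through $\hat G$.

A ray has its wave vector on $\Gamma=\{\omega=\Omega\}$ and moves with velocity $\nabla\omega$. At a vertical wall $\kk$ jumps to the other point $\sigma_1\kk$ of $\Gamma$ with the same $k_y$. At a horizontal wall it jumps to the other point $\sigma_2\kk$ with the same $k_x$. The flow on $Q\times\Gamma$ preserves the probability measure
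\begin{equation}
d\mu\propto d\rr\,\frac{d\ell}{|\nabla\omega|},
\end{equation}
where $\ell$ is arc length. We write $\overline f=\int f\,d\mu$. Rays that hit a corner form a null set. The flow is ergodic if every bounded invariant function is constant almost everywhere.

The maps $\sigma_1,\sigma_2$ are smooth orientation-reversing involutions. Their product $T=\sigma_2\sigma_1$ is the circle map known as the chess billiard \cite{john,nt}. It has no fixed point, so its rotation number $\rho$ lies in $(0,1)$. We call $\rho$ Diophantine if $|\rho-l/n|\ge cn^{-A}$ for some $c,A>0$ and all fractions $l/n$. Almost every real number has this property.

\section{\label{sec:rays}Ergodic rays in a square aperture}

\subsection{Influence of the rotation number}

\begin{theorem}\label{th:rays}
Let $\Gamma$ be any smooth closed curve of positive curvature. If $\rho$ is Diophantine, the ray flow in the square is ergodic. If $\rho$ is rational, it is not.
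\end{theorem}

Suppose first that $\rho$ is rational, and let $n$ be the period of the periodic points of $T$. If $T^n$ is the identity, then $\sigma_1,\sigma_2$ generate a finite group. Otherwise some arc has pairwise disjoint images under the powers of $T$. In both cases the group orbit of a short enough arc has small positive length. Its product with $Q$ is a nontrivial invariant set.

Now let $\rho$ be Diophantine. By the Herman--Yoccoz theorem, a $C^\infty$ circle diffeomorphism with such a rotation number is $C^\infty$ conjugate to a rotation \cite{herman,yoccoz}. We can therefore parametrize $\Gamma$ counterclockwise as $\kk(s)$, $s\in\mathbb T=\mathbb R/\mathbb Z$, so that $Ts=s+\rho$. Since $\sigma_iT\sigma_i=T^{-1}$, the function $\sigma_i(s)+s$ is invariant under an irrational rotation. It is thus constant:
\begin{equation}\label{eq:refl}
\sigma_i(s)=s_i-s,\qquad i=1,2 .
\end{equation}

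Translating $\Gamma$ does not change the rays, so we may place the origin inside it. Then $\kk\times\kk'>0$ and $\kk'\times\kk''>0$, where primes denote $d/ds$. For each $s$ we introduce linear coordinates in the square and their coordinate derivatives,
\begin{equation}\label{eq:coord}
\xi=\kk(s)\cdot\rr,\qquad \eta=\kk'(s)\cdot\rr,\qquad X=\partial_\xi,\qquad Y=\partial_\eta .
\end{equation}
The spatial gradient becomes
\begin{equation}\label{eq:grad}
\nabla u=\kk\,Xu+\kk'\,Yu .
\end{equation}
The vector $X$ is normal to $\Gamma$. It generates the ray flow up to a change of time, which does not affect invariant functions.

We call a bounded real function $u(\rr,s)$ \emph{matched} if it is Lipschitz in $\rr\in\overline Q$ uniformly in $s$, and satisfies $u(\rr,\sigma_1s)=u(\rr,s)$ on the vertical walls and $u(\rr,\sigma_2s)=u(\rr,s)$ on the horizontal ones. In this subsection $\|\cdot\|$ is the norm of $L^2(Q\times\mathbb T)$.

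\begin{lemma}\label{lem:energy}
There is a constant $C$, depending only on $\kk(s)$, such that every matched function satisfies
\begin{equation}\label{eq:energy}
\int_Q\|Yu(\rr,\cdot)\|_{H^{-1}(\mathbb T)}^2\,d\rr\le C\,\|Xu\|\,\bigl(\|Xu\|+\|Yu\|\bigr).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:approx}
Every bounded real invariant function $f$ is the $L^2$ limit of matched functions $u_n$ with $\|Xu_n\|\to0$ and $\|Xu_n\|\,\|Yu_n\|\to0$.
\end{lemma}

The proofs are in Appendices~\ref{app:energy} and~\ref{app:approx}. Applying Lemma~\ref{lem:energy} to $u_n$ and using Eq.~(\ref{eq:grad}), we find that $\nabla u_n\to0$ in the sense of distributions. Hence $f$ depends only on $s$. It is invariant under both reflections, and so under the irrational rotation $T$. It is therefore constant, which proves Theorem~\ref{th:rays}.

\subsection{Influence of the misalignment angle}

Let $\Gamma_0$ have a twofold anisotropy. By this we mean that it is symmetric in both coordinate axes and that its polar radius satisfies $dk_*/d\varphi\ne0$ for $0<\varphi<\pi/2$. Turn it through an angle $\alpha$, and denote the resulting circle map and rotation number by $T_\alpha$ and $\rho(\alpha)$. Let $\mathcal D$ be the set of $\alpha\in(0,\pi/2)$ for which $\rho(\alpha)$ is Diophantine.

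\begin{theorem}\label{th:angles}
(i) At $\alpha=0$ each ray has at most four wave vectors.

(ii) For every $\alpha_0>0$, the set $\mathcal D\cap(0,\alpha_0)$ has positive measure.

(iii) If $\Gamma_0$ tends in $C^\infty$ to a noncircular ellipse, the measure of $\mathcal D$ tends to $\pi/2$.
\end{theorem}

At $\alpha=0$ each reflection changes the sign of one component of $\kk$. This gives (i) and $\rho(0)=1/2$.

We next show that $\rho(\alpha)\ne1/2$ for $0<\alpha<\pi/2$. Otherwise $T_\alpha$ has a point of period two, whose reflections form an inscribed rectangle with sides parallel to the walls. If the rectangle degenerates to a segment, that segment joins two opposite points of $\Gamma$ and is normal to $\Gamma$ at its ends. It is then a symmetry axis parallel to a wall, which is impossible. If the rectangle is nondegenerate, it is centered at the origin, since two distinct parallel chords of equal length are opposite to each other. Its vertices have polar angles $\pm\varphi$ modulo $\pi$, with $0<\varphi<\pi/2$, so $k_*(\varphi-\alpha)=k_*(\varphi+\alpha)$. The radius $k_*(\varphi)$ is a one-to-one function of $\cos2\varphi$. This forces $\sin2\varphi\sin2\alpha=0$, a contradiction.

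For (ii) we use an argument of Herman \cite{herman77}. Let $L(\alpha)=\limsup_{\alpha'\to\alpha}|\rho(\alpha')-\rho(\alpha)|/|\alpha'-\alpha|$. For $\alpha\in\mathcal D$, in the coordinate that makes $T_\alpha$ a rotation, $T_{\alpha'}$ differs from that rotation by $O(|\alpha'-\alpha|)$. The same bound holds for the rotation numbers, so $L(\alpha)<\infty$. For any measurable set $S$ on which $L$ is finite, one has \cite{saks}
\begin{equation}\label{eq:saks}
|\rho(S)|\le\int_SL\,d\alpha .
\end{equation}
The function $\rho$ is continuous and nonconstant on $[0,\alpha_0]$, so its Diophantine values there have positive measure. By Eq.~(\ref{eq:saks}), their preimage cannot be null.

For (iii), write the ellipse as $(1+e)k_x^2+(1-e)k_y^2=1$. A linear map that makes it a circle turns $\sigma_1,\sigma_2$ into Euclidean reflections. The angle between their axes gives the rotation number $\rho_0$ of the turned ellipse:
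\begin{equation}\label{eq:ellipse}
|\cot\pi\rho_0(\alpha)|=\frac{|e|\sin2\alpha}{\sqrt{1-e^2}} .
\end{equation}
Thus $\rho_0'\ne0$ on every compact interval $J\subset(0,\pi/4)\cup(\pi/4,\pi/2)$. In coordinates depending smoothly on $\alpha$, we have $T_\alpha s=s+\rho_0(\alpha)+o(1)$ in $C^\infty(\mathbb T\times J)$.

Let $S_K\subset J$ consist of the angles with $|\rho(\alpha)-l/n|\ge1/(Kn^3)$ for all $l/n$. The local conjugacy theorem \cite{arnold,herman} states that, for fixed $K$, a map with such a rotation number that is $C^\infty$ close to a rotation is linearized by a conjugacy $C^1$ close to the identity, uniformly in the rotation number. Hence $L\le|\rho_0'|+o(1)$ on $S_K$. The excluded rotation numbers have measure at most $C/K$, and Eq.~(\ref{eq:saks}) gives
\begin{equation}
\int_J|\rho_0'|\,d\alpha-\frac CK-o(1)\le|\rho(S_K)|\le\int_{S_K}|\rho_0'|\,d\alpha+o(1).
\end{equation}
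So $|J\setminus S_K|\le C_J/K+o(1)$. Since $K$ and $J$ are arbitrary, (iii) follows.

\subsection{\label{sec:example}A birefringent cavity with Bragg mirrors}

As a vectorial example, take $\kk=k(\cos\varphi,\sin\varphi)$ and
\begin{equation}\label{eq:example}
H(\kk)=k^2+c_4k^4+c_2k^2S(\varphi)+\gamma S(\alpha),\qquad
S(\varphi)=\begin{pmatrix}\cos2\varphi&\sin2\varphi\\ \sin2\varphi&-\cos2\varphi\end{pmatrix}.
\end{equation}
Here $c_4\ge0$ is a nonparaxial correction, $c_2$ with $0<|c_2|<1$ is the splitting of $s$ and $p$ waves by the mirrors, and $\gamma>0$ is the birefringence. The two branches are
\begin{equation}
\omega_\pm=k^2+c_4k^4\pm\sqrt{\gamma^2+2\gamma c_2k^2\cos2(\varphi-\alpha)+c_2^2k^4}.
\end{equation}
They satisfy $\omega_\pm\ge\pm\gamma+(1-|c_2|)k^2$, so only the lower one propagates for $|\Omega|<\gamma$. Near the origin,
\[
\omega_-=-\gamma+k^2[1-c_2\cos2(\varphi-\alpha)]+O(k^4),
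\]
and $\partial_\varphi\omega_-$ vanishes only on the anisotropy axes.

Hence (S) holds with $p=1$, and the anisotropy is twofold, for all $\Omega$ slightly above $-\gamma$. The same is true for any fixed $|\Omega|<\gamma$ when $c_2$ is small, because the curve is then close to a circle. As $\Omega\to-\gamma$ the rescaled curve tends to an ellipse with $|e|=|c_2|$. The proportion of ergodic angles therefore tends to one at the band edge.

The curve itself is never an ellipse. The leading part of the polynomial $\det(H-\Omega)$ is a multiple of a power of $k_x^2+k_y^2$, so an elliptic factor would have to be a circle.

\section{\label{sec:waves}Wave ergodicity}

Let $N(\delta,h)$ be the number of eigenvalues with $|\Omega_j-\Omega|\le\delta$, and put $Z_\delta=Q\times\{|\omega-\Omega|\le\delta\}$. For small $\delta$ we have (Appendix~\ref{app:limit})
\begin{equation}\label{eq:weyl}
(2\pi h)^2N(\delta,h)\to p\,|Z_\delta|\qquad(h\to0).
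\end{equation}
A property holds for \emph{almost all modes} if the number $n(\delta,h)$ of exceptions in this window satisfies $\lim_{\delta\to0}\limsup_{h\to0}n/N=0$.

For a Hermitian matrix symbol $b\in C_b^\infty$, let $b_-\le b_+$ be the extreme eigenvalues of $PbP$ on the range of $P$. They coincide if $p=1$ or if $b$ is scalar.

\begin{theorem}\label{th:waves}
Assume (S), let $\rho$ be Diophantine, and let $\epsilon>0$.

(a) Suppose the cavity is passive, $g^\dagger=-g$, and let $\psi_j$ be any orthonormal basis of modes. For every such $b$, almost all modes satisfy
\begin{equation}
\overline{b_-}-\epsilon\le\langle\psi_j,\Op(b)\psi_j\rangle\le\overline{b_+}+\epsilon .
\end{equation}

(b) For arbitrary $g$, put $b=(g+g^\dagger)/2$. Almost all modes satisfy
\begin{equation}
\overline{b_-}-\epsilon\le\real\lambda_j\le\overline{b_+}+\epsilon .
\end{equation}
\end{theorem}

For $p=1$, part (a) says that a typical mode fills the aperture uniformly in each polarization component. Its far field covers all of $\Gamma$ with density proportional to $1/|\nabla\omega|$ and polarization $P(\kk)$. Part (b) says that almost all modes in the window have the same growth rate $\overline{\tr Pb}$. To leading order, an inhomogeneous pump affects this rate only through the average of the gain over the aperture.

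For the Laplacian, the step from rays to (a) is the quantum ergodicity theorem \cite{gl,zz}. For damped waves on closed manifolds, the analogue of (b) is due to Sj\"ostrand \cite{sjostrand}. We adapt the limit measures of Ref.~\cite{gl} and the exponential weights of Ref.~\cite{sjostrand} to systems in a domain with corners.

Let $\mathcal A$ consist of the real scalar functions $a(\rr,\kk)\in C_b^\infty$ that are independent of $k_x$ near the vertical walls and of $k_y$ near the horizontal ones. This class is closed under exponentiation. We write $\dot a=\nabla\omega\cdot\nabla_\rr a$.

To quantize $a$, choose cutoffs with $\sum\chi_i^2=1$ near $\overline Q$, each supported in the interior, near one open wall, or near one corner. Put $\hat A=\sum\chi_i\Op(a_i)\chi_i$, where $a_i=a$ near the support of $\chi_i$ and $a_i$ is everywhere independent of the relevant components of $\kk$. Near a wall this operator acts only along the wall, and near a corner it is a multiplication. It is therefore self-adjoint, commutes with $1_Q$, preserves $V$, and equals $1_Q\Op(a)1_Q+O(h)$ on $L^2(Q)$. The commutator $[\hat H,\hat A]$ means the form $q(u,\hat Au)-q(\hat Au,u)$.

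\begin{lemma}\label{lem:limit}
Let $[\Omega-\delta,\Omega+\delta]\subset I$. For each $h$, let $\hat\Pi$ be the orthogonal projector on a finite-dimensional invariant subspace of $\hat O$ with frequencies in this window, and let $0\le\hat R\le C\hat\Pi$. Every sequence $h\to0$ has a subsequence along which, for all $b\in C_b^\infty$ and $a\in\mathcal A$,
\begin{align}
(2\pi h)^2\tr[\hat R\Op(b)]&\to\int\tr(Fb)\,d\rr\,d\kk ,\label{eq:lim1}\\
(2\pi h)^2\tr\Bigl[\hat R\,\frac ih[\hat H,\hat A]\Bigr]&\to\int\dot a\,\tr F\,d\rr\,d\kk .\label{eq:lim2}
\end{align}
Here $F=PFP\ge0$ is a bounded matrix function supported in $\overline{Z_\delta}$. If $\inf a>0$ and $\hat R\le\hat A^{-1}$, then $aF\le P$.
\end{lemma}

The lemma is proved in Appendix~\ref{app:limit}. We now deduce Theorem~\ref{th:waves}, treating the upper bounds. The lower bounds follow in the same way with $b_-$ and the inequalities reversed.

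\emph{Choice of $a$.} Suppose a bounded $f$ on $Q\times\Gamma$ satisfies $\int f\dot a\,d\mu=0$ for all $a\in\mathcal A$. Functions $a$ supported inside $Q$ show that $f$ is constant along almost every chord, so it has boundary values. Next take $a=\chi(x)c(y,k_y)$, with $\chi=1$ near one vertical wall, $\chi=0$ near the other, and $c\in C_c^\infty((0,1)\times\mathbb R)$. The flux of $\mu$ through the wall is proportional to $dy\,dk_y$, with opposite signs at $\kk$ and $\sigma_1\kk$. Integration along chords gives $f(\rr,\kk)=f(\rr,\sigma_1\kk)$ on that wall. The other walls are treated alike.

So $f$ is invariant, and it is constant by Theorem~\ref{th:rays}. By the Hahn--Banach theorem, every function of zero mean is then an $L^1(\mu)$ limit of functions $\dot a$. Given $\epsilon'>0$, we fix $a\in\mathcal A$ such that
\begin{equation}\label{eq:cohom}
\int|\Phi|\,d\mu<\epsilon',\qquad \Phi=\dot a+b_+-\overline{b_+}.
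\end{equation}

\emph{Part (a).} Let $\hat R=\hat\Pi$ project on the $n$ modes in the window that violate the upper bound. The lemma, applied with the symbol $1$, gives $F\le P$. The modes are eigenfunctions of the self-adjoint operator $\hat H+ih\hat G$, and $[\hat G,\hat A]=O(h)$ because $a$ is scalar. Hence the limit in Eq.~(\ref{eq:lim2}) is zero. Along the subsequence, Eq.~(\ref{eq:lim1}) then yields
\begin{equation}\label{eq:count}
\epsilon\limsup\,(2\pi h)^2n\le\int(b_+-\overline{b_+})\tr F=\int\Phi\,\tr F\le p\int_{Z_\delta}|\Phi| .
\end{equation}

\emph{Part (b).} Let $\hat\Pi$ project on the span of the generalized eigenvectors of the $n$ eigenvalues in the window that violate the upper bound. Let $\hat W$ quantize $w=e^{2a}\in\mathcal A$. For small $h$ it is bounded below by a positive constant. Choose a basis $\phi_j$ of this span that is orthonormal for $\langle\cdot,\hat W\cdot\rangle$, and put $\hat R=\sum|\phi_j\rangle\langle\phi_j|$.

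Then $\hat W^{1/2}\hat R\hat W^{1/2}$ is an orthogonal projector of rank $n$. Hence $\tr\hat R\hat W=n$, $\hat R\le C\hat\Pi$ and $\hat R\le\hat W^{-1}$, so that $wF\le P$. Computing the trace of $\hat O$ on the span in this basis gives
\begin{equation}
2\sum_j\real\lambda_j=\tr\hat R\Bigl(\frac ih[\hat H,\hat W]+\hat W\hat G+\hat G^\dagger\hat W\Bigr).
\end{equation}
Since $\dot w=2w\dot a$, the lemma yields
\begin{equation}
(2\pi h)^2\sum_j\bigl(\real\lambda_j-\overline{b_+}\bigr)\to\int w\bigl[(\dot a-\overline{b_+})\tr F+\tr Fb\bigr]\le\int\Phi\,w\tr F\le p\int_{Z_\delta}|\Phi| .
\end{equation}
Each term on the left exceeds $\epsilon$, so the outer inequality in Eq.~(\ref{eq:count}) holds again.

In both cases Eq.~(\ref{eq:weyl}) bounds $\limsup_{h\to0}n/N$ by $\epsilon^{-1}$ times the mean of $|\Phi|$ over $Z_\delta$. The function $\Phi$ is continuous, so this mean tends to $\int|\Phi|\,d\mu<\epsilon'$ as $\delta\to0$. Since $\epsilon'$ is arbitrary, Theorem~\ref{th:waves} is proved.

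\section{Discussion and Conclusion}

We have shown that misalignment alone, in a perfect square with a homogeneous medium, can produce ergodic rays and ergodic waves. In the single-branch regime this turns the numerical indications of Ref.~\cite{source} into a theorem. It also gives a criterion that involves only the isofrequency curve. Arbitrarily small angles can be sufficient, but misalignment is not always sufficient, since a rational rotation number excludes ray ergodicity. For an elliptic curve the problem reduces to a Euclidean parallelogram, which is within reach of the method of Ref.~\cite{openai}. The new result concerns general curves, including those of Sec.~\ref{sec:example}.

This ergodicity involves no exponential instability. In the coordinates $(\xi,\eta,s)$ free flight is a translation. A reflection maps $s$ to $s_i-s$ and adds smooth functions of $s$ to $\xi$ and $-\eta$. Derivatives of the flow thus grow at most linearly in time, and all Lyapunov exponents vanish.

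The results have definite limits. They do not cover two distinct propagating branches, where rays split at the walls. That is the usual situation in weakly birefringent devices, including those computed in Ref.~\cite{source}. Irrational rotation numbers that are not Diophantine remain open, unless $T$ is smoothly linearizable. We have proved nothing about level spacings. Finally, Theorem~\ref{th:waves} allows a vanishing fraction of exceptional modes. These may include scars and the first mode to reach threshold.

\appendix

\section{\label{app:energy}The Energy Inequality}

Lemma~\ref{lem:energy} plays the role of the estimate on angular coefficients in Ref.~\cite{openai}, which rests on the identities of Ref.~\cite{fm}. We derive it without a recursion between harmonics.

For a matched function write $u_s=u(\cdot,s)$. By Stokes' formula,
\begin{equation}
\int_Q\nabla u_s\times\nabla u_t\,d\rr=\oint_{\partial Q}u_s\,du_t=B_1(s,t)+B_2(s,t),
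\end{equation}
where $B_1$ and $B_2$ come from the vertical and horizontal walls. The matching conditions and Eq.~(\ref{eq:refl}) give $B_i(s_i-s,s_i-t)=B_i(s,t)$. This substitution reverses $\tau=t-s$. Hence, for every bounded odd function $K$ on $\mathbb T$,
\begin{equation}\label{eq:null}
\int_Q\iint K(\tau)\,\nabla u_s\times\nabla u_t\,ds\,dt\,d\rr=0 .
\end{equation}

Put $\kappa(\tau)=(1-|\tau|)_+^2$. Its Fourier transform $4(\zeta-\sin\zeta)/\zeta^3$ lies between two positive multiples of $(1+\zeta^2)^{-1}$. For $\tau\in(-1/2,1/2)$ we take $K(\tau)=\kappa(\tau/\vartheta)/\tau$ if $|\tau|>\tau_0$, and $K=0$ otherwise. The width $\vartheta\le1/4$ is fixed below.

Insert Eq.~(\ref{eq:grad}) into Eq.~(\ref{eq:null}). Three of the four terms contain a factor $Xu$. Their kernels are $K(\tau)$ times smooth functions of $(s,t)$. Each is a smooth multiple of a truncated Hilbert kernel plus a bounded kernel, and so is bounded on $L^2(\mathbb T)$ uniformly in $\tau_0$. The fourth kernel is bounded. Letting $\tau_0\to0$, we obtain
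\begin{equation}\label{eq:main}
\int_Q\iint\kappa(\tau/\vartheta)M(s,t)\,Yu_s\,Yu_t\,ds\,dt\,d\rr\le C_\vartheta\|Xu\|\bigl(\|Xu\|+\|Yu\|\bigr),
\qquad M=\frac{\kk'(s)\times\kk'(t)}{t-s}.
\end{equation}

It remains to show that the left side is coercive for small $\vartheta$. The function $M$ is smooth and symmetric, and $M(s,s)=\kk'\times\kk''>0$. With $v(s)=M(s,s)^{1/2}$, the ratio $M(s,t)/v(s)v(t)$ is even in $\tau$ at fixed $s+t$ and equals one at $\tau=0$. Therefore
\begin{equation}
M(s,t)=v(s)v(t)\,[1+\tau^2M_1(s,t)]\qquad(|\tau|\le1/4),
\end{equation}
where $M_1$ extends to a smooth function on $\mathbb T^2$ independent of $\vartheta$.

For a function $z(s)$ with Fourier coefficients $z_n$, define
\[
\|z\|_\vartheta^2=\sum_n\frac{\vartheta\,|z_n|^2}{1+\vartheta^2n^2}.
\]
The quadratic form of $\kappa(\tau/\vartheta)$ is at least $c\|z\|_\vartheta^2$. The Fourier transform of $\tau^2\kappa(\tau)$ is $O((1+\zeta^2)^{-1})$, so the bilinear form of $\tau^2\kappa(\tau/\vartheta)$ is at most $C\vartheta^2\|z\|_\vartheta\|\tilde z\|_\vartheta$. Multiplication by $e^{2\pi ins}$ has norm at most $C(1+|n|)$ for $\|\cdot\|_\vartheta$. All these constants are independent of $\vartheta$.

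Expanding $M_1$ in its rapidly convergent Fourier series, we see that it contributes at most $C\vartheta^2\|z\|^2_\vartheta$. With $z=vYu$, the left side of Eq.~(\ref{eq:main}) is thus at least $(c-C\vartheta^2)\int_Q\|z\|_\vartheta^2\,d\rr$. Fix $\vartheta$ with $C\vartheta^2\le c/2$. Then $\|vYu\|_\vartheta$ is equivalent to the $H^{-1}$ norm of $Yu$, and Lemma~\ref{lem:energy} follows.

\section{\label{app:approx}Smoothing of Invariant Functions}

The idea of balancing a long flight against a thin transverse scale comes from Ref.~\cite{openai}. We combine it with the classical logarithmic cutoff, which makes the cost of the corners tend to zero.

\emph{Unfolding.} Take two copies of $\overline Q\times\mathbb T$, labelled by $\varsigma=\pm1$, and remove the corners. Glue the square $(s,\varsigma)$ to $(\sigma_1s,-\varsigma)$ along the vertical walls, and to $(\sigma_2s,-\varsigma)$ along the horizontal walls.

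Along a vertical wall $d\xi=k_y\,dy$ and $d\eta=k_y'\,dy$. By Eq.~(\ref{eq:refl}), $\sigma_1$ preserves $k_y$ and reverses $k_y'$. The horizontal walls behave in the same way. The coordinates $(\xi,\varsigma\eta)$ of glued squares therefore agree on the common side up to a translation. The two squares have opposite orientations, so they lie on opposite sides of it. Each chain of glued squares is thus a flat surface made of parallelograms, with translations as transition maps.

The parallelograms belong to a compact nondegenerate family, and a straight segment subtends an angle less than $\pi$ at a corner. So a segment of bounded length crosses a bounded number of them. The fields $X$ and $\varsigma Y$ then generate flows $\mathcal X_t$ and $\mathcal Y_t$, defined almost everywhere, which preserve $d\nu=d\xi\,d\eta\,ds$. This measure is equivalent to $d\rr\,ds$ with bounded ratio.

Lift $f$ to both copies, and assume $|f|\le1$. It is invariant under $\mathcal X_t$. By strong continuity of the other flow,
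\begin{equation}
\Delta(l)=\sup_{|t|\le l}\|f\circ\mathcal Y_t-f\|\to0\qquad(l\to0).
\end{equation}

\emph{Distance to the corners.} Give the surfaces the metric $L^{-2}d\xi^2+l^{-2}d\eta^2$. Let $d(z)$ be the infimum of the lengths of straight segments from $z$ to a corner. The plane disc of radius $d(z)$ maps into the surface by a local isometry centered at $z$. It follows that $d$ is locally $1$-Lipschitz on each surface.

A point with $d<R$ is reached by a segment of length less than $R$ from a corner of some square. Such segments are labelled by the corner, by $\varsigma$ and $s$, and by a vector in the disc of radius $R$. Reflections preserve $ds$, so the map from labels to endpoints has Jacobian $lL$. Hence, for all $R>0$,
\begin{equation}\label{eq:vol}
\nu\{d<R\}\le8\pi\,lL\,R^2 .
\end{equation}

For $\Lambda\ge1$ put $R=2e^\Lambda$ and $\chi=\min\{1,\Lambda^{-1}\log_+(d/2)\}$. This function vanishes for $d\le2$ and equals one for $d\ge R$. Integrating by parts in $d$ and using Eq.~(\ref{eq:vol}), we get
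\begin{equation}\label{eq:cutoff}
L^2\|X\chi\|^2+l^2\|Y\chi\|^2\le\frac1{\Lambda^2}\int_{2<d<R}\frac{d\nu}{d^2}\le\frac{C\,lL}{\Lambda}.
\end{equation}

\emph{Smoothing.} On $\{d>1\}$, let $Sf$ be the average of $f$ over the unit disc about $z$, with a smooth radial weight $\phi\ge0$ of integral one. It is smooth on each surface, with bounded derivatives. The disc contains no corner, so its point $(t_1,t_2)$ is $\mathcal X_{Lt_1}\mathcal Y_{lt_2}z$. For almost all $(z,t_1,t_2)$ the value of $f$ there is $f(\mathcal Y_{lt_2}z)$, which does not depend on $t_1$. Moving the derivatives onto $\phi$, and using $\int\partial_{t_2}\phi=0$, we find on $\{d>1\}$
\begin{equation}
XSf=0,\qquad\|YSf\|\le C\Delta(l)/l,\qquad\|Sf-f\|\le\Delta(l).
\end{equation}

Put $u=\chi Sf$. It vanishes near the corners, is uniformly Lipschitz, and is continuous across the glued sides. Exchanging the two copies is an isometry that preserves $f$, so $u$ is the same on both. Hence $u$ is a matched function, and
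\begin{equation}
\|Xu\|\le C\sqrt{\frac{l}{L\Lambda}},\qquad
\|Yu\|\le C\sqrt{\frac{L}{l\Lambda}}+\frac{C\Delta(l)}{l},\qquad
\|u-f\|\le\Delta(l)+CR\sqrt{lL}.
\end{equation}
Choose $L$ so that $lL=R^{-3}$. Then
\begin{equation}
\|Xu\|\,\|Yu\|\le\frac C\Lambda+CR^{3/2}\Delta(l),\qquad
\|Xu\|\le CR^{3/2}l,\qquad
\|u-f\|\le\Delta(l)+CR^{-1/2}.
\end{equation}
Taking first $l$ small and then $\Lambda$ large proves Lemma~\ref{lem:approx}.

\section{\label{app:limit}The Semiclassical Limit}

We use the standard composition, $L^2$-boundedness and G{\aa}rding theorems of semiclassical calculus on $\mathbb R^2$ \cite{zworski}.

\emph{Frequency localization.} Let $n$ be the rank of $\hat\Pi$. Choose an orthonormal basis of its range in which $\hat O$ is triangular, $\hat O\phi_j=\lambda_j\phi_j+\sum_{i<j}N_{ij}\phi_i$. Since $\hat H$ is self-adjoint, $N_{ij}=\langle\phi_i,(\hat G+\hat G^\dagger)\phi_j\rangle$ and $|\real\lambda_j|\le\|\hat G\|$. So $\sum|N_{ij}|^2\le Cn$. Using $\hat H=ih(\hat O-\hat G)$ and the lower bound on $q$, we obtain
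\begin{equation}\label{eq:schur}
\sum_j\|(\hat H-\Omega_j)\phi_j\|^2\le Ch^2n,\qquad\sum_j\|\phi_j\|_m^2\le Cn .
\end{equation}
Comparison with the lowest $n$ Dirichlet eigenvalues of the square gives $\sum\|D\phi_j\|^2\ge ch^2n^2$. Hence $n=O(h^{-2})$.

\emph{The density $F$.} Along a subsequence, the left side of Eq.~(\ref{eq:lim1}) converges for all compactly supported $b$ and defines a positive matrix measure. The fields vanish outside $Q$, and their zero extensions obey the bound (\ref{eq:schur}) in $H^1(\mathbb R^2)$. So no mass escapes to infinity, and the convergence extends to $C_b^\infty$.

The Hilbert--Schmidt norm satisfies $(2\pi h)^2\|\Op(b)\|_{\rm HS}^2=\int\tr b^\dagger b$. Therefore
\[
(2\pi h)^2\tr[\Op(b)\hat R\Op(b)^\dagger]\le\|\hat R\|\int\tr b^\dagger b ,
\]
and the measure has a bounded density $F$. In particular the walls carry no mass. If $\hat R\le\hat A^{-1}$, then $\hat A\hat R\hat A\le\hat A$. The same test, with $b$ supported inside $Q$, gives $a^2F\le a$.

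Now let $b$ be compactly supported in $Q\times\mathbb R^2$. Suppose that it is either supported away from $\overline{Z_\delta}$, or is a scalar multiple of $1-P$ supported where $\omega\in I$. By (S), the symbols $b(H-\Omega_j)^{-1}$ extend to a bounded family in $C_c^\infty$. In the interior $\hat H$ acts as $H(D)$, so
\[
\|\Op(b)\phi_j\|\le C\|(\hat H-\Omega_j)\phi_j\|+Ch .
\]
Equation~(\ref{eq:schur}) gives $\|\Op(b)\hat\Pi\|_{\rm HS}=O(1)$, and thus $bF=0$. So $F$ is supported in $\overline{Z_\delta}$ and $F=PFP$.

\emph{The commutator.} The operator $\hat A$ is scalar and self-adjoint. For $u\in V$, with no integration by parts,
\begin{equation}\label{eq:comm}
q(u,\hat Au)-q(\hat Au,u)=\sum_{\beta,\beta'}\Bigl(\langle D^\beta u,a_{\beta\beta'}[D^{\beta'},\hat A]u\rangle-\langle[D^\beta,\hat A]u,a_{\beta\beta'}D^{\beta'}u\rangle\Bigr).
\end{equation}
Here $(i/h)[D^\beta,\hat A]u=\sum_l\beta_l\hat A_lD^{\beta-e_l}u+O(h)\|u\|_m$, where $\hat A_l$ quantizes $\partial_{r_l}a\in\mathcal A$. In each resulting product, one factor has order at most $m-1$.

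Insert $1=\theta+(1-\theta)$ in these products. The cutoff $\theta\in C_c^\infty(Q)$ takes values in $[0,1]$ and equals one outside a strip $U$ of width $\delta'$ along the walls.

In the part with $\theta$, wave vectors with $|\kk|>K$ contribute at most $[C/K+O(h)]\|u\|_m^2$, because of the factor of lower order. After taking the trace against $(2\pi h)^2\hat R$, Eqs.~(\ref{eq:lim1}) and (\ref{eq:schur}) show that this part tends to
\[
\int\theta\,\tr(F\,\nabla_\kk H\cdot\nabla_\rr a)=\int\theta\,\dot a\,\tr F .
\]
The equality uses $P(\nabla_\kk H)P=(\nabla\omega)P$.

The part with $1-\theta$ is at most
\[
C\|u\|_m\sum_{|\beta|<m}\|D^\beta u\|_{L^2(U)}+O(h)\|u\|_m^2 .
\]
The limiting mass in $U$ is $O(\delta')$, since $F$ is bounded with compact support. For $m=2$ we also use the interpolation inequality on the four rectangles that form $U$,
\[
\|Du\|^2_{L^2(U)}\le C\|u\|_{L^2(U)}\|u\|_2+C(h/\delta')^2\|u\|^2 ,
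\]
where $\|u\|_2$ is the norm $\|u\|_m$ with $m=2$. By the Cauchy--Schwarz inequality and Eq.~(\ref{eq:schur}), the normalized trace of this part is $O(\delta'^{1/4})$ in the limit $h\to0$. Letting $\delta'\to0$ proves Eq.~(\ref{eq:lim2}) and completes Lemma~\ref{lem:limit}.

\emph{The number of modes.} For the self-adjoint operator $\hat H$, Eq.~(\ref{eq:weyl}) is the leading term of Weyl's law \cite{ivrii}. To transfer it to $\hat O$, take a large constant $z$ and put $\hat B_0=(\hat H+z)^{-1}$ and $\hat B=(\hat H+ih\hat G+z)^{-1}$.

Comparison with the Dirichlet Laplacian shows that both have Hilbert--Schmidt norm $O(h^{-1})$. Since $\hat B-\hat B_0=-ih\hat B\hat G\hat B_0$, we have $\tr\hat B^l-\tr\hat B_0^l=O(h^{-1})$ for each $l\ge2$. The eigenvalues of $\hat B$ are $(\Omega_j+z+ih\real\lambda_j)^{-1}$, and the sum of their squared moduli is $O(h^{-2})$. By Lidskii's theorem,
\[
h^2\Bigl[\sum_j(\Omega_j+z)^{-l}-\tr\hat B_0^l\Bigr]\to0\qquad(l\ge2).
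\]
Polynomial approximation in the variable $(\Omega_j+z)^{-1}$ now shows that the normalized counting measures of the $\Omega_j$ and of $\hat H$ have the same limit. This proves Eq.~(\ref{eq:weyl}).

\end{document}
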